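\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vn}{\mathbf n}
\newcommand{\bfphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\ep}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
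\newcommand{\itO}{\int_0^t\!\!\int_\Omega}

\title{Weak solutions to free boundary compressible viscous models\\ with anisotropic viscosity and arbitrary boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the compressible/incompressible Navier--Stokes system with a maximal density constraint and in/out-flow boundary conditions. We construct weak solutions for every bounded coercive viscosity tensor, however anisotropic. The tensor may depend measurably on time and space, and continuously on a space-time average of the strain rate. There is no Reynolds defect, the stress law holds almost everywhere, and the boundary flux may have either sign. The solution is global if the flux is positive. Otherwise it exists at least until the domain is full. For quadratic viscous potentials this strengthens the existence theorem of Abbatiello and Donatelli. Non-quadratic potentials are not covered.
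\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^2$. We consider the system
\begin{subequations}\label{problem}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\bS+\nabla\pi&=0,\\
0\le\vr\le1,\qquad \Div\vu&=0\ \text{ on }\{\vr=1\},\\
\pi\ge0,\qquad(1-\vr)\pi&=0,\label{excl}
\end{align}
\end{subequations}
for the density $\vr$, the velocity $\vu$ and the pressure $\pi$, where $\bS$ is the viscous stress. The fluid is pressureless where it is free, and incompressible where it is congested.

The model goes back to Lions and Masmoudi \cite{LM}, who constructed weak solutions for an isotropic Newtonian stress; see also \cite{PZ}. Pokorn\'y, Wr\'oblewska-Kami\'nska and Zatorska \cite{PWZ} treated in/out-flow conditions $\vu|_{\partial\Omega}=\vu_B$, again for an isotropic stress with constant coefficients. They assume that the flux $\int_{\partial\Omega}\vu_B\cdot\vn$ is nonnegative, and they restrict the time interval when it is zero. Abbatiello and Donatelli \cite{AD} consider stresses generated by a convex potential $F$, under the same sign condition. Their main theorem gives \emph{generalized dissipative} solutions in the spirit of \cite{AFN}. For these, the momentum equation contains an unknown Reynolds stress $\mathfrak R$, and the stress law enters only through an energy inequality.

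We improve that theorem in two ways for all quadratic potentials, and for a class of nonlocal non-Newtonian laws. First, we obtain weak solutions: $\mathfrak R=0$ and the stress law holds pointwise. Second, we remove the sign condition on the flux. For negative flux a solution may cease to exist because the domain fills up, and we show that nothing else can stop it. The results on negative flux, and those on zero flux for large times, also go beyond \cite{PWZ} for the isotropic stress.

We do not improve \cite{AD} in its full generality. Local laws with a non-quadratic potential are left open, see Remark \ref{Rnl}. In \cite{AD}, relation \eqref{excl} is obtained by passing to the limit in the product of the approximate density and pressure, both of which converge only weakly. We do not know how to justify this step for a general $F$, and we use no result of that paper.

This product is also the main difficulty here. For an isotropic stress it is handled by the effective viscous flux identity of Lions \cite{L2}. For an anisotropic stress that identity becomes nonlocal and loses its sign. In the barotropic setting, Bresch and Jabin \cite{BJ} overcame this for small anisotropy, and Bresch and Burtea \cite{BB} for the Stokes system. We use the constraint instead. Let $p(t,x)$ be the volume fraction on which an oscillating sequence of densities is congested. We show that the oscillations of $\Div\vu$ that affect the density are of size $\sqrt p$, and that $\Div\vu\le0$ where $p>0$. It follows that the largest value $Z$ taken by the oscillating densities is a subsolution of the continuity equation. Conservation of mass then forces $Z=\vr$.

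Several tools are borrowed. The test functions are those of \cite{L2}, applied to general transported quantities as in \cite{NP}. The pressure bound follows \cite{LM,PWZ}. The retarded mollification is in the manner of \cite{CKN}, and the relaxed constraint resembles the contact scheme of \cite{Ma}.

Section \ref{S2} contains the hypotheses and the main results. In Section \ref{S3} we build approximate solutions. In Section \ref{S4} we pass to the limit, and in Section \ref{S5} we study the lifespan.

\section{Formulation of the problem and main results}\label{S2}

\subsection{Viscous stress}
Let $\bD\vu$ be the symmetric gradient, extended by zero outside $(0,\infty)\times\Omega$. We take
\begin{equation}\label{law}
\bS=\bA(t,x,K*\bD\vu)\,\bD\vu .
\end{equation}
Here $K\in L^1(\mathbb R\times\mathbb R^3)$ vanishes for $t<0$, and the convolution is in $(t,x)$. The tensor $\bA$ is a linear map on symmetric matrices, measurable in $(t,x)$ and continuous in its last argument. We assume that for some $L,\mu>0$
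\begin{equation}\label{coer}
|\bA\bD|\le L|\bD|,\qquad \bA\bD:\bD\ge\mu\big|\bD-\tfrac13\tr[\bD]\,\mathbb I\big|^2 .
\end{equation}
The choice $K=0$ includes every quadratic potential $F(\bD)=\frac12\bA\bD:\bD$ admitted in \cite{AD}. The choice $K\neq0$ includes Carreau-type laws, with viscosity bounded above and below, evaluated at an averaged shear rate.

\subsection{Initial data}
We prescribe $\vr(0)=\vr_0$ and $\vr\vu(0)=\vr_0\vu_0$, where
\begin{equation}\label{init}
0\le\vr_0\le1,\qquad V_0:=\iO(1-\vr_0)>0,\qquad\sqrt{\vr_0}\,\vu_0\in L^2(\Omega).
\end{equation}

\subsection{Boundary data}
Let $\vn$ be the outer normal, $\Gin=\{\vu_B\cdot\vn<0\}$ and $\Gout=\partial\Omega\setminus\Gin$. We prescribe $\vu=\vu_B$ on $\partial\Omega$ and $\vr=\vr_B$ on $\Gin$, where
\begin{equation}\label{bdry}
\vu_B\in C^2(\partial\Omega),\qquad\vr_B\in C^1(\partial\Omega),\qquad0\le\vr_B\le1\ \text{ on }\Gin .
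\end{equation}
Set $\kappa=|\Omega|^{-1}\int_{\partial\Omega}\vu_B\cdot\vn$. A $C^2$ boundary field with zero flux has a solenoidal extension in $W^{2,q}(\Omega)$, $q<\infty$; see \cite[Lemmas 5.1--5.3]{CNY}. Applying this to $\vu_B-\kappa x/3$, we extend $\vu_B$ so that
\[
\vu_B\in C^1(\overline\Omega),\qquad\Div\vu_B=\kappa .
\]
We extend $\vr_B|_{\Gin}$ to a Lipschitz function with values in $[0,1]$.

\subsection{Definition of weak solutions}
Let $\omega_\delta$ be an even, nonnegative mollifier in $x$, supported in the ball of radius $\delta$.

\begin{Definition}\label{def}
A triple $(\vr,\vu,\pi)$ is a weak solution of \eqref{problem}, \eqref{law} on $[0,T^*)$ if the following conditions hold for every $T<T^*$.
\begin{enumerate}
\item[(i)] We have $0\le\vr\le1$, $\vr\in C_{\rm weak}([0,T];L^2)$, $\vu-\vu_B\in L^2(0,T;W^{1,2}_0)$ and $\sqrt\vr\,\vu\in L^\infty(0,T;L^2)$. The pressure is a finite nonnegative measure on $[0,T]\times\Omega$. Moreover $\Div\vu=0$ a.e.\ on $\{\vr=1\}$, and
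\begin{equation}\label{exclw}
\lim_{\delta\to0}\int\varphi\,(1-\omega_\delta*\vr)\,{\rm d}\pi=0\quad\text{for all }\varphi\in C_c([0,T)\times\Omega).
\end{equation}
\item[(ii)] There is $\vr_\partial$ on $(0,T)\times\partial\Omega$, with values in $[0,1]$ and equal to $\vr_B$ on $\Gin$, such that for $t\le T$ and $\varphi\in C^1([0,T]\times\overline\Omega)$
\[
\iO\vr\varphi(t)-\iO\vr_0\varphi(0)=\itO\vr(\partial_t\varphi+\vu\cdot\nabla\varphi)-\int_0^t\!\!\int_{\partial\Omega}\vr_\partial\,\varphi\,\vu_B\cdot\vn .
\]
\item[(iii)] With $\bS$ given by \eqref{law}, for all $\bfphi\in C^1_c([0,T)\times\Omega)$
\[
\int_0^T\!\!\iO\big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\bS):\nabla\bfphi\big]+\int\Div\bfphi\,{\rm d}\pi=-\iO\vr_0\vu_0\cdot\bfphi(0).
\]
\item[(iv)] With $\vv=\vu-\vu_B$ and $E_0=\frac12\iO\vr_0|\vu_0-\vu_B|^2$, for a.e.\ $t\le T$
\[
\frac12\iO\vr|\vv|^2(t)+\itO\bS:\nabla\vv+\kappa\,\pi([0,t]\times\Omega)\le E_0-\itO\vr(\vu\cdot\nabla\vu_B)\cdot\vv .
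\]
\end{enumerate}
\end{Definition}

\begin{Remark}
Condition \eqref{exclw} gives a meaning to \eqref{excl} for the whole measure $\pi$, including its singular part. It implies that the absolutely continuous part of $\pi$ vanishes a.e.\ on $\{\vr<1\}$. For a quadratic potential, $\bS:\bD\vu=F(\bD\vu)+F^*(\bS)$, so (ii)--(iv) are the relations of \cite{AD} with $\mathfrak R=0$.

Unlike \cite{AD}, we impose the initial momentum in (iii) and do not ask $\vr\vu$ to be weakly continuous in time. One cannot have both. If $\vr_0=1$ and $\Div\vu_0<0$ in a ball, weak continuity at $t=0$ and (ii) would contradict $\vr\le1$.
\end{Remark}

\subsection{Main results}

\begin{Theorem}\label{T1}
Assume \eqref{law}--\eqref{bdry}. Then there exist $T^*\in(0,\infty]$ and a weak solution on $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\kappa>0$, then $T^*=\infty$.
\item[(b)] If $T^*<\infty$, then $\iO\vr(t)\to|\Omega|$ as $t\uparrow T^*$.
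\end{enumerate}
\end{Theorem}

The second result locates $T^*$. Put $I=\int_{\Gin}\vr_B|\vu_B\cdot\vn|$ and $O=\int_{\Gout}\vu_B\cdot\vn$.

\begin{Theorem}\label{T2}
The lifespan in Theorem \ref{T1} has the following properties.
\begin{enumerate}
\item[(a)] $T^*\ge V_0/I$. In particular $T^*=\infty$ if $I=0$.
\item[(b)] If $I>O$, no weak solution exists beyond the time $V_0/(I-O)$. Hence if $O=0<I$, then $T^*=V_0/I$, and this is optimal.
\item[(c)] If $\kappa=0$ and $\vr_B\not\equiv1$ on $\Gin$, then $T^*=\infty$.
\end{enumerate}
\end{Theorem}

Thus, for nonnegative flux, the solution is global except possibly when $\kappa=0$ and the incoming fluid is entirely congested. In that case we obtain it only until the domain is full.

\section{The approximating problem}\label{S3}

The scheme depends on an integer $n$ and a delay $\tau>0$, which we omit from the notation in this section. The unknowns are $\vv=\vu-\vu_B$ and the void fraction $\eta=1-\vr$. We write
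\[
\theta=\Div\vu,\qquad g^\tau(t)=g(t-\tau),\qquad h(x)={\rm dist}(x,\partial\Omega),\qquad a_\pm=\max\{\pm a,0\}.
\]

\subsection{Regularization of the transport field and of the inertia}
Let $0\le\zeta_n\le1$ be a smooth cut-off, equal to $0$ for $h<2/n$ and to $1$ for $h>3/n$, with $|\nabla\zeta_n|\le Cn$. Set $Jg=\omega_{1/n}*(\zeta_ng)$. By Hardy's inequality $\|g/h\|_2\le C\|\nabla g\|_2$, the operator $J$ and its adjoint $J^*$ satisfy
\begin{equation}\label{J}
\|\nabla Jg\|_2+\|\nabla J^*g\|_2+n\|Jg-g\|_2+n\|J^*g-g\|_2\le C\|\nabla g\|_2,\qquad g\in W_0^{1,2}(\Omega).
\end{equation}
With the convention that $\vv=0$ and $\vr=\vr_0$ for $t<0$, define
\[
\vw=\vu_B+J\vv^\tau,\qquad r=\tfrac1n+J\vr^\tau,\qquad\bS=\bA\big(t,x,(K*\bD\vu)^\tau\big)\bD\vu .
\]

\subsection{Approximation of the equation of continuity and of the pressure}
We take $\pi=n(\theta+n\eta)_-$, which penalizes the constraint $\theta\ge-n\eta$. We solve
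\begin{equation}\label{eta0}
\partial_t\eta+\vw\cdot\nabla\eta=\min\big\{\max\{\theta,-n\eta\}-\eta\Div\vw,\ n(1-\eta)\big\},
\end{equation}
with $\eta(0)=1-\vr_0$ and $\eta=1-\vr_B$ on $\Gin$. Equivalently,
\begin{equation}\label{eta}
\partial_t\eta+\Div(\eta\vw)=\theta+\frac\pi n-s,\qquad s=\Big(\theta+\frac\pi n-\eta\Div\vw-n\vr\Big)_+ .
\end{equation}
We set $s=0$ for $t<0$. When $0\le\eta\le1$, the definitions give
\begin{equation}\label{alg}
-\pi\theta=\frac{\pi^2}n+n\pi\eta,\qquad\frac\pi n\le|\theta|,\qquad s\le|\theta|+|\Div\vw|,\qquad n\vr s\le(|\theta|+|\Div\vw|)^2 .
\end{equation}

We use the following classical fact \cite{Bo}. Let $\vw\in L^\infty(0,T;C^1(\overline\Omega))$. The problem $\partial_t\eta+\vw\cdot\nabla\eta=g$, with bounded $g$ and bounded initial and inflow data, has a unique bounded solution $\eta\in C([0,T];L^2)$. It has a trace with respect to $|\vw\cdot\vn|\,{\rm d}S\,{\rm d}t$. For $\Phi\in C^1$, the function $\Phi(\eta)$ satisfies the renormalized equation up to the boundary, and its trace is $\Phi$ of the trace of $\eta$.

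\subsection{Approximation of the momentum balance}
We look for $\vv$ with values in $W_0^{1,2}(\Omega)$ such that
\begin{equation}\label{mom}
\partial_t(r\vv)+\Div(r\vv\otimes\vw)+r\vw\cdot\nabla\vu_B-\Div\bS+\nabla\pi=\tfrac12f\vv,\qquad f=\partial_tr+\Div(r\vw)-Js^\tau .
\end{equation}
The initial condition is $r\vv(0)=J(\vr_0\vv_0)$, where $\vv_0=\vu_0-\vu_B$. Put
\[
E(t)=\frac12\iO r|\vv|^2,\qquad\cD(t)=\itO\big(|\nabla\vv|^2+\pi|\theta|\big).
\]

\begin{Lemma}\label{Lex}
Problem \eqref{eta0}, \eqref{mom} has a global solution with $0\le\vr\le1$, and
\begin{equation}\label{en}
E(t)+\itO\big(\bS:\nabla\vv+\pi|\theta|+\kappa\pi\big)\le E_0-\itO r(\vw\cdot\nabla\vu_B)\cdot\vv .
\end{equation}
\end{Lemma}

\begin{proof}
We argue successively on the intervals $(j\tau,(j+1)\tau)$. On each of them $\vw$, $r$, $f$ and the viscosity tensor are already known. The coefficients $\vw$ and $r$ are uniformly $C^1$ in $x$, $r\ge1/n$, and $\partial_tr,f\in L^2_tL^\infty_x$. Replace $\eta$ by its truncation to $[0,1]$ in $\pi$ and on the right of \eqref{eta0}. That right-hand side is then bounded, and Lipschitz in $(\theta,\eta)$.

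Let $\eta\in L^2_{t,x}$ be given. The principal part of \eqref{mom} is Lipschitz and strongly monotone on $W^{1,2}_0$. Indeed, $\pi$ is nonincreasing in $\theta$, and we have \eqref{coer} and Korn's inequality
\begin{equation}\label{korn}
\|\bD\vv-\tfrac13\Div\vv\,\mathbb I\|_2^2\ge\tfrac12\|\nabla\vv\|_2^2 .
\end{equation}
So \eqref{mom} has a unique solution $\vv\in L^2_tW_0^{1,2}$ with $\partial_t\vv\in L^2_tW^{-1,2}$. Insert $\theta$ and $\eta$ on the right of \eqref{eta0}, and let $\tilde\eta$ solve the resulting linear problem. The energy estimates for differences give
\[
\|\tilde\eta_1-\tilde\eta_2\|_2^2(t)\le C\int_{j\tau}^t\|\eta_1-\eta_2\|_2^2 .
\]
Hence a power of the map $\eta\mapsto\tilde\eta$ is a contraction, and there is a fixed point.

The right-hand side of \eqref{eta0} is nonnegative where $\eta\le0$ and nonpositive where $\eta\ge1$. Renormalization with $\eta_-^2+(\eta-1)_+^2$ gives $0\le\eta\le1$. Finally, test \eqref{mom} with $\vv$ and drop the term $\frac12Js^\tau|\vv|^2\ge0$. Since $E(0)\le E_0$ by the Cauchy--Schwarz inequality, we get \eqref{en}.
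\end{proof}

By \eqref{J}, $\int_0^t\|\vw\|_{W^{1,2}}^2\le C(1+\cD(t))$ for $t\le T$. Therefore \eqref{en} and \eqref{korn} give
\begin{equation}\label{en2}
E(t)+c\,\cD(t)+\kappa\itO\pi\le C+C\int_0^tE,\qquad t\le T,
\end{equation}
with $c,C>0$ independent of $n$ and $\tau$.

\subsection{Choice of the delay}

\begin{Lemma}\label{Ltau}
There is $\tau=\tau_n\le n^{-2}$ such that
\begin{equation}\label{tau}
\|J(\vv^\tau-\vv)\|_{L^2(0,n;W^{1,2})}\le1/n .
\end{equation}
With this choice, for $t\le T\le n$,
\begin{equation}\label{small}
\|\vw-\vu\|_{L^2(0,t;L^2)}+\|f\|_{L^2(0,t;W^{-1,2})}\le C_T\,n^{-1/3}(1+\cD(t))^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $n$. Since $\pi|\theta|\ge\pi^2/n$, the pressure term in \eqref{en2} can be absorbed at the cost of a constant depending on $n$. So $E$ and $\cD$ are bounded on $(0,n)$ independently of $\tau$. The same is then true of $\vw$ in $L^\infty_tC^1_x$, and of $f$ and $Js^\tau$ in $L^2_tL^\infty_x$. By \eqref{mom}, it is also true of $\partial_t\vv$ in $L^2_tW^{-1,2}$. As $J$ maps $W^{-1,2}$ into $W^{1,2}$, \eqref{tau} holds for small $\tau$. The bound on $\vw-\vu$ follows from \eqref{J} and \eqref{tau}.

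The interval $(0,\tau)$ contributes $O(\sqrt\tau)$ to the norm of $f$. For $t>\tau$, equation \eqref{eta} gives
\begin{align*}
f={}&\Div\Big(\tfrac1n\vw+(J\vr^\tau)(\vw-\vw^\tau)+\big[(J\vr)\vw-J(\vr\vw)\big]^\tau\Big)\\
&+\Big[\omega_{1/n}*(\vr\vw\cdot\nabla\zeta_n)+J\Div(\vw-\vu)-J\pi/n\Big]^\tau .
\end{align*}
In the first line we use \eqref{tau} and the bound $\|(J\vr)\vw-J(\vr\vw)\|_2\le Cn^{-1}\|\nabla\vw\|_2$. By Hardy's inequality, the term with $\nabla\zeta_n$ has $W^{-1,2}$ norm at most $C\|\vw\|_{L^2(h<3/n)}\le Cn^{-1/3}\|\vw\|_6$. By \eqref{J}, the next term has norm at most $C\|\vw-\vu\|_2$. The last term is controlled by $\itO(\pi/n)^2\le\cD(t)/n$.
\end{proof}

From now on $\tau=\tau_n$, and the approximate solutions carry the index $n$.

\section{Existence of weak solutions}\label{S4}

In this section we prove Theorem \ref{T1}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. All limits in $n$ are taken along $\mathcal U$. Thus every sequence that is bounded in a dual space has a weak-$*$ limit, which we denote by a bar. Compact embeddings give strong convergence, and no subsequences are needed. We may discard the indices outside any set of $\mathcal U$.

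\subsection{Uniform estimates}
Let $V_n(t)=\iO\eta_n(t)$.

\begin{Lemma}\label{Lun}
Let $T,\ep>0$ and $t\le T$. Suppose that $\kappa>0$, or that $V_n\ge\ep$ on $[0,t]$. Then, for $n\ge n_0(T,\ep)$,
\begin{equation}\label{unif}
\sup_{[0,t]}E_n+\cD_n(t)+\itO\pi_n\le C(T,\ep).
\end{equation}
Moreover $\int_0^t\!\int_U\pi_n\le C(T,\ep)|U|^{1/4}$ for every measurable $U\subset\Omega$.
\end{Lemma}

\begin{proof}
For $\kappa>0$, \eqref{unif} follows from \eqref{en2} and Gronwall's lemma. Let $\kappa\le0$. We use the Bogovskii operator $\mathcal B$, see \cite{FN}. It is a right inverse of the divergence, bounded from the mean-free functions in $L^q$ to $W_0^{1,q}$ for $1<q<\infty$. It satisfies $\|\mathcal B\Div\mathbf g\|_2\le C\|\mathbf g\|_2$ for compactly supported $\mathbf g$.

Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\iO(1-\zeta)\le\ep/2$. Set $\bpsi=\mathcal B\big[\zeta\eta_n-|\Omega|^{-1}\iO\zeta\eta_n\big]$. By \eqref{eta} and \eqref{alg},
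\[
\|\bpsi\|_{W^{1,4}}\le C,\qquad\|\partial_t\bpsi\|_2\le C\big(1+\|\nabla\vv_n\|_2+\|\vw_n\|_{W^{1,2}}\big),
\]
and
\[
-\itO\pi_n\Div\bpsi\ge\frac{\ep}{2|\Omega|}\itO\pi_n-\frac{\cD_n(t)}n .
\]
Test \eqref{mom} with $\bpsi$. Using \eqref{small} and $\|\vv_n\cdot\bpsi\|_{W^{1,2}}\le C\|\nabla\vv_n\|_2\|\bpsi\|_{W^{1,4}}$, we get
\[
\itO\pi_n\le CE_n(t)^{1/2}+C\Big(1+\int_0^tE_n\Big)^{1/2}(1+\cD_n(t))^{1/2}+Cn^{-1/3}(1+\cD_n(t)).
\]
Insert this in \eqref{en2}. For large $n$, Young's inequality and Gronwall's lemma give \eqref{unif}. For the last assertion, test \eqref{mom} with $\mathcal B[1_U-|U|/|\Omega|]$, whose $W^{1,4}$ norm is at most $C|U|^{1/4}$.
\end{proof}

If $\kappa>0$, set $T^*=\infty$. Otherwise let $T^*$ be the supremum of all $T$ such that $\lim_n\min_{[0,T]}V_n>0$. By \eqref{eta} and \eqref{alg}, $V_n$ is uniformly $\frac12$-H\"older continuous as long as \eqref{unif} holds. Hence there is $c=c(T,\ep)>0$ such that, for large $n$ and $t\le T$,
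\begin{equation}\label{cont}
V_n\ge2\ep\ \text{ on }[0,t]\quad\Longrightarrow\quad V_n\ge\ep\ \text{ on }[0,t+c].
\end{equation}
In particular $T^*>0$. We now fix $T<T^*$, so that \eqref{unif} holds with $t=T$.

\subsection{The limit in the equations}
We have $\vv_n\rightharpoonup\vv$ in $L^2(0,T;W_0^{1,2})$. We put $\vu=\vu_B+\vv$ and $\theta=\Div\vu$. By \eqref{small}, $\vw_n\rightharpoonup\vu$ in $L^2(0,T;W^{1,2})$ and $f_n\to0$ in $L^2(0,T;W^{-1,2})$. By \eqref{alg},
\begin{equation}\label{van}
\pi_n/n\to0,\qquad\pi_n\eta_n\to0,\qquad\vr_ns_n\to0\qquad\text{in }L^1((0,T)\times\Omega).
\end{equation}
The pressures converge weakly-$*$ to a measure $\pi\ge0$ on $[0,T]\times\overline\Omega$. By Lemma \ref{Lun}, $\pi$ does not charge $[0,T]\times\partial\Omega$.

Convolution with $K$ is compact on $L^2((0,T)\times\Omega)$. So the viscosity tensors converge in measure to $\bA(t,x,K*\bD\vu)$, which we now denote simply by $\bA$. Consequently $\bS_n\rightharpoonup\bS=\bA\bD\vu$.

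By \eqref{eta} and \eqref{J}, $\vr_n\to\vr$ in $C_{\rm weak}([0,T];L^2)$, and both $\vr_n$ and $r_n$ tend to $\vr$ in $C([0,T];W^{-1,2})$. Thus $\vr_n\vw_n$ and $r_n\vw_n$ converge weakly to $\vr\vu$, and $r_n\vv_n$ converges weakly to $\rho\vv$ with $\rho=\vr$. The momenta $r_n\vv_n$ are bounded in $L^\infty_tL^2_x$, and their time derivatives are bounded in $L^1_tW^{-3,2}$. The Aubin--Lions--Simon lemma \cite{Si} gives
\begin{equation}\label{AL}
r_n\vv_n\to\vr\vv\quad\text{in }L^q(0,T;W^{-1,3}(\Omega))\text{ for all }q<\infty .
\end{equation}
In particular $r_n\vv_n\otimes\vw_n\rightharpoonup\vr\vv\otimes\vu$. Passing to the limit in \eqref{eta}, we obtain
\begin{equation}\label{ce}
\partial_t\vr+\Div(\vr\vu)=\bar s\ge0,
\end{equation}
with the initial and boundary terms of Definition \ref{def}(ii). From \eqref{mom} we obtain, for $\bfphi\in C_c^1([0,T)\times\Omega)$,
\begin{equation}\label{me}
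\int\Div\bfphi\,{\rm d}\pi-\int_0^T\!\!\iO\bS:\nabla\bfphi=\mathcal I[\bfphi],
\end{equation}
where
\[
\mathcal I[\bfphi]=\int_0^T\!\!\iO\vr\big[(\vu\cdot\nabla\vu_B)\cdot\bfphi-\vv\cdot(\partial_t\bfphi+\vu\cdot\nabla\bfphi)\big]-\iO\vr_0\vv_0\cdot\bfphi(0).
\]
It remains mainly to show that $\bar s=0$ and that \eqref{exclw} holds.

\subsection{Slow sequences}
The velocity gradients may oscillate rapidly along trajectories, but the density does not feel such oscillations. We now project them out.

Place $\overline\Omega$ inside a flat torus $\mathbb T^3$, and set $Q=(0,T)\times\mathbb T^3$. Extend $\vu_B$ as a $C^1$ field. Extend $\vv_n$, $\vw_n-\vu_B$, $\vr_n$, $\bS_n$ and $\bA$ by zero, and keep $\eta_n=1-\vr_n$. Let $D_n=\partial_t+\vw_n\cdot\nabla$. Let $\bQ=\nabla\Delta^{-1}\Div$, which acts on matrices row by row, and let $\mathbb P={\rm Id}-\bQ$.

We call a sequence $(b_n)$ \emph{slow} if it is bounded in $L^\infty(0,T;L^q(\mathbb T^3))$ for all $q<\infty$, and $D_nb_n$ is bounded in $L^q(Q)$ for all $q<2$. Smooth functions, seen as constant sequences, are slow. So is $\zeta\vr_n$ for $\zeta\in C_c^\infty(\Omega)$. By the Arzel\`a--Ascoli theorem, every slow sequence satisfies
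\begin{equation}\label{slowc}
b_n\to\bar b\ \text{ in }C([0,T];W^{-1,q})\text{ for all }q<\infty,\qquad\text{and hence}\qquad b_n\vw_n\rightharpoonup\bar b\,\vu .
\end{equation}

\begin{Lemma}\label{Lslow}
Slow sequences are stable under sums, products and composition with $C^1$ functions having bounded derivative. They are also stable under $b_n\mapsto\omega_{1/n}*b_n$ and $b_n\mapsto\bQ b_n$.
\end{Lemma}

\begin{proof}
The first statement is the renormalization property \cite{DL}. For the second, it suffices to bound the commutators of the two operators with $\vw\cdot\nabla$, applied to $g$, in $L^q$ by $C\|\nabla\vw\|_2\|g\|_{\tilde q}$, where $1/q=1/2+1/\tilde q<1$. For the mollifier this is the commutator lemma of \cite{DL}. For $\bQ$ it follows from
\begin{align*}
[\vw\cdot\nabla,\bQ]g&=\mathbb P(\vw\cdot\nabla\bQ g)-\bQ(\vw\cdot\nabla\mathbb Pg)\\
&=-\mathbb P\big((\nabla\vw)^t\bQ g\big)-\bQ\big(\mathbb Pg\cdot\nabla\vw-\mathbb Pg\,\Div\vw\big).\qedhere
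\end{align*}
\end{proof}

Let $\cL$ be the ultrapower of $L^2(Q)$. It is the Hilbert space of bounded sequences in $L^2(Q)$, modulo null sequences, with scalar product $(f,g)=\lim_n\int_Qf_ng_n$. We write $f_\bullet$ for the class of $(f_n)$, and we use the same notation for vectors and matrices.

Let $\cH\subset\cL$ be the closure of the slow sequences. By truncation, the slow sequences that are bounded in $L^\infty(Q)$ are dense in $\cH$. The space $\cH$ contains $L^2(Q)$, and $f\mapsto\bar f$ is the orthogonal projection onto $L^2(Q)$. Denote by $f^\sharp$ the orthogonal projection of $f$ onto $\cH$, and set
\[
f'=f^\sharp-\bar f\in\cH_0:=\cH\ominus L^2(Q).
\]

For $f\in\cL$ and slow $g$, let $\langle f,g\rangle$ be the weak limit of $f_ng_n$ in $L^{4/3}(Q)$. This extends to a continuous bilinear map $\cL\times\cH\to L^1(Q)$, characterized by
\[
\int_Q\varphi\langle f,g\rangle=(\varphi f,g)\quad\text{for all }\varphi\in L^\infty(Q).
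\]
On $\cH$ this pairing is symmetric and nonnegative. With $|f|_*=\langle f,f\rangle^{1/2}$, we therefore have $|\langle f,g\rangle|\le|f|_*|g|_*$ a.e.

The following operators are bounded and self-adjoint on $\cL$: multiplication by $\varphi\in L^\infty(Q)$, multiplication by $\vr_\bullet$, convolution with $\omega_{1/n}$, and $\bQ$. They leave $\cH$ invariant. This follows from Lemma \ref{Lslow}, after approximating $\varphi$ and $1_\Omega$ by smooth functions in $L^4$. Hence they commute with $\sharp$. Except for $\vr_\bullet$, they also commute with the bar.

The convolution commutes on $\cL$ with multiplication by smooth functions $\varphi$. The same is true of $\bQ$ on $\cH_0$. Indeed, $[\bQ,\varphi]$ maps $W^{-1,2}$ to $L^2$, and the sequences $b_n-\bar b$ with $b$ slow are dense in $\cH_0$ and tend to zero in $L^2_tW^{-1,2}$. Thus, for $f,g\in\cH_0$ and a.e.\ in $Q$,
\begin{equation}\label{loc}
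\langle\bQ f,g\rangle=\langle f,\bQ g\rangle,\qquad|\bQ f|_*\le|f|_*,\qquad|\omega_{1/n}*f|_*\le|f|_* .
\end{equation}

We apply this to the fluctuations
\[
\mathsf G=(\nabla\vu_\bullet)',\qquad\mathsf d=\tr\mathsf G,\qquad\mathsf e=(\Div\vw_\bullet)',\qquad\mathsf S=(\bS_\bullet)',\qquad\mathsf P=\tr\bQ\mathsf S .
\]
The sequence $\bS_n-\bA\bD\vu_n$ is bounded in $L^2$ and tends to zero in $L^1$, so it is orthogonal to $\cH$. Therefore
\begin{equation}\label{lin}
\mathsf S=\bA\,\mathsf G_{\rm sym}.
\end{equation}
For smooth $\varphi$ we have $\varphi\mathsf G=\bQ(\varphi\mathsf G)$. So $\varphi\mathsf G$ is represented by gradients, and \eqref{korn} applies to it. By \eqref{tau}, $\Div\vw_n-\omega_{1/n}*\theta_n\to0$ in $L^2$, locally in $\Omega$. Together with \eqref{coer} and \eqref{loc}, these facts give
\begin{equation}\label{pt}
\langle\mathsf S,\mathsf G\rangle\ge\tfrac\mu2|\mathsf G|_*^2,\qquad|\mathsf P|_*\le\sqrt3L|\mathsf G|_*,\qquad|\mathsf e|_*\le|\mathsf d|_*\le\sqrt3|\mathsf G|_* .
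\end{equation}
Here and below, pointwise relations hold a.e.\ in $(0,T)\times\Omega$.

\subsection{The pressure and the congested phase}

\begin{Lemma}\label{Lpr}
We have $\langle\mathsf S,\mathsf G\rangle=\langle\mathsf P,\mathsf d\rangle$. Moreover, for every slow scalar sequence $c$ and every $\varphi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{flux}
\lim_n\int_Q\varphi\,\pi_nc_n-\lim_{\delta\to0}\int\varphi\,(\omega_\delta*\bar c)\,{\rm d}\pi=\int_Q\varphi\langle\mathsf P,c\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
Let $(B_n)$ be a slow sequence of matrices, and set $\bpsi_n=\Delta^{-1}\Div B_n$. Then $\nabla\bpsi_n=\bQ B_n$ is slow, and by \eqref{slowc} $\bpsi_n$ converges uniformly to some $\bpsi$. We have
\[
\nabla D_n\bpsi_n=D_n\nabla\bpsi_n+\nabla\bpsi_n\nabla\vw_n .
\]
So $D_n\bpsi_n$ is bounded in $L^{3/2}(0,T;W^{1,3/2})$. By \eqref{slowc}, its weak limit is $\partial_t\bpsi+\vu\cdot\nabla\bpsi$.

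Test \eqref{mom} with $\varphi\bpsi_n$. The term containing $f_n$ vanishes in the limit by \eqref{small}. The inertial term $\int_Qr_n\vv_n\cdot D_n(\varphi\bpsi_n)$ converges by \eqref{AL}. Hence
\[
\lim_n\int_Q\big[\pi_n\Div(\varphi\bpsi_n)-\bS_n:\nabla(\varphi\bpsi_n)\big]=\mathcal I[\varphi\bpsi].
\]
Next, test \eqref{me} with $\varphi\,\omega_\delta*\bpsi$. Since $\partial_t\bpsi\in L^{3/2}_tL^3_x$ and $\nabla\bpsi\in L^\infty_tL^3_x$, the right-hand side tends to $\mathcal I[\varphi\bpsi]$ as $\delta\to0$. Subtract the two relations. The terms with $\nabla\varphi$ cancel by uniform convergence, and we find
\begin{equation}\label{fluxB}
\lim_n\int_Q\varphi\,\pi_n\tr\bQ B_n-\lim_{\delta\to0}\int\varphi\,(\omega_\delta*\tr\bQ\bar B)\,{\rm d}\pi=\int_Q\varphi\langle\mathsf S,\bQ B\rangle .
\end{equation}

Take $B=c\,\mathbb I$. Then $\tr\bQ B_n$ is $c_n$ minus its spatial mean. The means converge uniformly in $t$, so their contributions cancel. With \eqref{loc} this gives \eqref{flux}.

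Now compare \eqref{fluxB} with \eqref{flux} for $c=\tr\bQ B$. We get $\langle\mathsf S,\bQ B\rangle=\langle\mathsf P,\tr\bQ B\rangle$. By density this holds for all $B\in\cH$, and we take $B=\mathsf G=\bQ\mathsf G$.
\end{proof}

Multiplication by $\vr_\bullet$ is a self-adjoint operator on $\cH$ with spectrum in $[0,1]$. As $k\to\infty$, its powers $\vr_\bullet^k$ converge strongly to the orthogonal projection $\chi$ onto the kernel of $\eta_\bullet$. The kernel of $\chi$ is the closure of $\eta_\bullet\cH$. Moreover $\chi$ commutes with multiplication by $L^\infty$ functions, so it is symmetric for $\langle\cdot,\cdot\rangle$. Set
\[
M_k=\overline{\vr_n^k},\qquad p=\langle\chi1,1\rangle=|\chi1|_*^2 .
\]
Then $M_k$ decreases to $p$, which is the congested volume fraction. Let $\pi^a$ be the density of the absolutely continuous part of $\pi$.

\begin{Lemma}\label{Lcong}
We have $\chi\theta_\bullet^\sharp=0$. Moreover,
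\begin{equation}\label{supp}
\pi^a\,\bar c+\langle\mathsf P,c\rangle=0\qquad\text{for all }c\in\cH\text{ with }\chi c=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $b$ be slow and bounded in $L^\infty$, and let $k\ge2$. By \eqref{eta}, in $(0,T)\times\Omega$ we have
\[
D_n\vr_n=\eta_n\Div\vw_n-\theta_n-\pi_n/n+s_n .
\]
Using \eqref{van} and \eqref{slowc}, we obtain
\begin{equation}\label{mk}
\partial_t\overline{\vr_n^kb_n}+\Div\big(\overline{\vr_n^kb_n}\,\vu\big)=k\big\langle\eta_\bullet\Div\vw_\bullet-\theta_\bullet,\ \vr_\bullet^{k-1}b\big\rangle+\overline{\vr_n^k(D_nb_n+b_n\Div\vw_n)}.
\end{equation}
Divide by $k$ and let $k\to\infty$. Since $\vr_\bullet^{k-1}b\to\chi b$ and $\eta_\bullet\chi=0$, we get $\langle\theta_\bullet,\chi b\rangle=0$. As $\chi b$ vanishes outside $\Omega$, this proves $\chi\theta_\bullet^\sharp=0$.

Now use \eqref{flux} with $c_n=\zeta\eta_nb_n$, where $\zeta\in C_c^\infty(\Omega)$. The first limit is zero by \eqref{van}. Hence the measures $(\omega_\delta*\bar c)\pi$ converge to the integrable function $-\langle\mathsf P,c\rangle$. Since $\bar c$ is bounded, their absolutely continuous parts converge to $\pi^a\bar c$. Any limit of their singular parts is dominated by a multiple of the singular part of $\pi$, so it is singular. Comparing absolutely continuous parts gives \eqref{supp} for $c=\eta_\bullet b$.

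Such elements are dense in the kernel of $\chi$. If $c_j\to c$ in $\cH$, then $\bar c_j\to\bar c$ and $\langle\mathsf P,c_j\rangle\to\langle\mathsf P,c\rangle$ a.e.\ along a subsequence. This proves \eqref{supp} in general.
\end{proof}

The next lemma replaces the sign given by the effective viscous flux.

\begin{Lemma}\label{Lkey}
There is $H\in L^2((0,T)\times\Omega)$ such that
\[
|\mathsf d|_*\le\sqrt p\,H,\qquad\langle\chi1,\mathsf d\rangle=-p\,\theta,\qquad\theta\le0\ \text{ on }\{p>0\}.
\]
\end{Lemma}

\begin{proof}
Since $\theta_\bullet^\sharp=\theta+\mathsf d$, the identity follows from $\chi\theta_\bullet^\sharp=0$. Apply \eqref{supp} with $c=\theta_\bullet^\sharp$, and then with $c=1-\chi1$. By Lemma \ref{Lpr} and \eqref{pt},
\[
\tfrac\mu2|\mathsf G|_*^2\le\langle\mathsf P,\mathsf d\rangle=-\pi^a\theta,\qquad(1-p)\pi^a=\langle\mathsf P,\chi1\rangle\le\sqrt3L\sqrt p\,|\mathsf G|_* .
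\]
Where $p\le\frac12$, these relations give $|\mathsf G|_*\le C\sqrt p\,|\theta|$. Where $p>\frac12$, we have $|\mathsf G|_*\le\sqrt{2p}\,|\mathsf G|_*$ trivially. So we may take $H=C(|\theta|+|\mathsf G|_*)$.

Where $\theta>0$, the first relation gives $|\mathsf G|_*=0$. Hence $p\,\theta=-\langle\chi1,\mathsf d\rangle=0$ there, and so $p=0$.
\end{proof}

\subsection{Strong convergence of the density}

\emph{Step 1: an equation for $Z_k=M_k^{1/k}$.} Take $b=1$ in \eqref{mk}, and separate means from fluctuations. For $k\ge2$ we get
\[
\partial_tM_k+\Div(M_k\vu)=-(k-1)M_k\theta+kR_k,\qquad R_k=\big\langle\vr_\bullet^{k-1}(\eta_\bullet+\tfrac1k\vr_\bullet),\mathsf e\big\rangle-\langle\vr_\bullet^{k-1},\mathsf d\rangle .
\]
We have $|\vr_\bullet^{k-1}|_*^2=M_{2k-2}\le M_k$ and $p\le M_k$. So \eqref{pt} and Lemma \ref{Lkey} give
\begin{equation}\label{dom}
|R_k|\le2\sqrt{pM_k}\,H\le2M_kH,\qquad R_k\to-\langle\chi1,\mathsf d\rangle=p\,\theta\ \text{ in }L^1 .
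\end{equation}
In particular $R_k=0$ where $p=0$.

We renormalize the equation, as in \cite{DL}, with $Y=(M_k+\ep)^{1/k}$:
\[
\partial_tY+\Div(Y\vu)=\frac{YR_k}{M_k+\ep}+\frac{\ep Y}{M_k+\ep}\,\theta .
\]
The last term is bounded by $\ep^{1/k}|\theta|$. Letting $\ep\to0$, we obtain
\[
\partial_tZ_k+\Div(Z_k\vu)=g_k:=1_{\{p>0\}}\frac{Z_kR_k}{M_k},\qquad|g_k|\le2H .
\]
On $\{p>0\}$ we have $M_k\to p$ and $Z_k\to1$. By \eqref{dom} and dominated convergence,
\begin{equation}\label{gk}
g_k\to\theta\,1_{\{p>0\}}=-|\theta|\,1_{\{p>0\}}\quad\text{in }L^1((0,T)\times\Omega).
\end{equation}

\emph{Step 2: the initial and inflow values of $Z_k-\vr$.} By Jensen's inequality, $z_k=Z_k-\vr$ is nonnegative and nondecreasing in $k$. By Minkowski's inequality, for any function $a$ with values in $[0,1]$,
\begin{equation}\label{mink}
z_k\le2\Big(\overline{|\vr_n-a|^2}\Big)^{1/k}.
\end{equation}
The functions $\vr$ and $M_2$ are weakly continuous in time, with initial values $\vr_0$ and $\vr_0^2$. Taking $a=\vr_0$ in \eqref{mink}, we see that $\iO z_k(t)\to0$ as $t\to0$.

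Near $\partial\Omega$ define the Lipschitz function $\beta=(\vu_B\cdot\nabla h)_+$, which vanishes on $\Gout$. The function $y_n=(\vr_n-\vr_B)^2$ has zero trace on $\Gin$, and $\partial_ty_n+\Div(y_n\vw_n)$ is bounded in $L^2$. Test this equation with $\beta(1-h/\delta)_+$. There is no boundary term. By Hardy's inequality, $\delta^{-1}\int_0^T\!\int_{h<\delta}|\vw_n-\vu_B|\le C\sqrt\delta$. Hence, uniformly in $n$,
\[
\frac1\delta\int_0^T\!\!\int_{h<\delta}y_n\beta^2\le C\sqrt\delta .
\]
By \eqref{mink} with $a=\vr_B$ and H\"older's inequality, it follows that
\begin{equation}\label{tr}
\frac1\delta\int_0^T\!\!\int_{h<\delta}z_k\beta\to0\quad\text{as }\delta\to0 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{ce} and Step 1,
\[
\partial_tz_k+\Div(z_k\vu)=g_k-\bar s .
\]
Test this equation with $\min\{h/\delta,1\}$. By Hardy's inequality, the convective term is at most $\delta^{-1}\int_0^T\!\int_{h<\delta}z_k\beta+C\sqrt\delta$. Let $\delta\to0$ and use \eqref{tr}. For a.e.\ $t$ we get
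\[
\iO z_2(t)+\itO\bar s\le\iO z_k(t)+\itO\bar s\le\itO g_k .
\]
Now let $k\to\infty$ and use \eqref{gk}. This yields
\begin{equation}\label{fin}
\overline{\vr_n^2}=\vr^2,\qquad\bar s=0,\qquad\theta=0\ \text{ on }\{p>0\}.
\end{equation}
In particular $\vr_n\to\vr$ strongly in $L^2((0,T)\times\Omega)$.

\subsection{The free boundary condition and the energy inequality}
Since $\bar s=0$, relation \eqref{ce} is Definition \ref{def}(ii). Testing it with $\vu_B\cdot\bfphi$ and combining with \eqref{me}, we get (iii).

On $\{\vr=1\}$ we have $p=1$, so $\Div\vu=0$ there by \eqref{fin}. Apply \eqref{flux} with $c_n=\zeta\eta_n$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ near the spatial support of $\varphi$. The first limit vanishes by \eqref{van}. Since $c_n$ converges strongly and $\mathsf P\in\cH_0$, we have $\langle\mathsf P,c\rangle=0$. This proves \eqref{exclw}.

To prove (iv), drop the term $\pi_n|\theta_n|$ in \eqref{en} and average in $t$ against a nonnegative test function. The kinetic and convective terms converge by \eqref{AL}. The pressure term converges because $\pi$ does not charge the lateral boundary. The viscous term is lower semicontinuous, since the viscosity tensors are nonnegative and converge boundedly in measure. This gives (iv), and with it $\sqrt\vr\,\vu\in L^\infty(0,T;L^2)$.

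The limits do not depend on $T$, so we have a weak solution on $[0,T^*)$. Property (a) holds by construction.

For (b), let $T^*<\infty$ and put $V(t)=\iO(1-\vr(t))$. On compact subintervals of $[0,T^*)$, $V$ is the uniform limit of $V_n$, so it is positive. By (ii) it is Lipschitz, so it has a limit at $T^*$. Suppose that this limit is positive. Then $V\ge3\ep$ on $[0,T^*)$ for some $\ep>0$. For each $t<T^*$ we then have $V_n\ge2\ep$ on $[0,t]$, for $n$ in a set of $\mathcal U$. By \eqref{cont}, $T^*\ge t+c$ with $c>0$ independent of $t$, a contradiction. Theorem \ref{T1} is proved.\qed

\begin{Remark}\label{Rnl}
The essential use of the form \eqref{law} is in \eqref{lin}. For a local nonlinear law $\bS\in\partial F(\bD\vu)$, oscillations that are fast along trajectories may contribute to $\mathsf S$. To exclude them by monotonicity one would need to control the energy flux $\pi_n\vu_n$. We have not been able to do so.
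\end{Remark}

\section{The lifespan of the solutions}\label{S5}

We prove Theorem \ref{T2}. Taking $\varphi=1$ in Definition \ref{def}(ii), we see that every weak solution satisfies
\[
V_0-tI\le V(t)\le V_0-t(I-O).
\]
The left inequality and Theorem \ref{T1}(b) give (a). The right inequality and $V\ge0$ give (b).

For (c), let $\kappa=0$ and suppose that $T^*<\infty$. By the energy inequality and Gronwall's lemma, $\nabla\vv\in L^2((0,T^*)\times\Omega)$. The void fraction $\eta=1-\vr$ satisfies $\partial_t\eta+\Div(\eta\vu)=\theta$, with inflow value $1-\vr_B$. On $(T^*-\delta,T^*)$ we test this equation with
\[
\varphi=\beta\,\big(\lambda(t-T^*+\delta)-h\big)_+,\qquad\lambda=\|\vu_B\|_\infty ,
\]
where $\beta=(\vu_B\cdot\nabla h)_+$ as before. This function vanishes at $t=T^*-\delta$ and on $\Gout$. Its support has measure $O(\delta^2)$, and there
\[
0\le\varphi\le C\delta,\qquad|\nabla\varphi|\le C,\qquad\partial_t\varphi+\vu_B\cdot\nabla\varphi\ge-C\delta .
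\]
By Hardy's inequality, the terms $\eta\vv\cdot\nabla\varphi$ and $\theta\varphi$ contribute at most
\[
C\delta^2\|\nabla\vv\|_{L^2((T^*-\delta,T^*)\times\Omega)}=o(\delta^2).
\]
Therefore
\[
\lim_{t\uparrow T^*}\iO\eta\varphi(t)\ge\frac{\lambda\delta^2}2\int_{\Gin}(1-\vr_B)\beta^2-o(\delta^2).
\]
Since $\vr_B\not\equiv1$ on $\Gin$, the right-hand side is positive for small $\delta$. So $V(t)$ does not tend to zero as $t\uparrow T^*$. This contradicts Theorem \ref{T1}(b).\qed

\end{document}
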